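# L-factors in families: the module of Rankin–Selberg zeta integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moss showed that gamma factors of $\mathrm{GL}_n(F)$ interpolate in co-Whittaker families, while $L$-factors do not. We compute the object that replaces the $L$-factor: the module spanned by the zeta integrals. For the universal co-Whittaker family of $\mathrm{GL}_n\times\mathrm{GL}_m$ over the integral Bernstein center, it is cut out by explicit vanishing conditions in codimension two. For $m=1$, Moss's case, it is generated by $1$ and $\gamma^{-1}$. We also prove the functional equation for all smooth representations, with no finiteness hypothesis, and determine all universal denominators.

## 1. Introduction

### 1.1. Previous results

Let $F$ be a non-archimedean local field whose residue field has order $q$ and characteristic $p$. Put $G_n=\mathrm{GL}_n(F)$. For a commutative ring $A$, let $S\subset A[X^{\pm1}]$ be the set of Laurent polynomials whose first and last coefficients are units.

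Let $F$ be $p$-adic, let $k$ be algebraically closed of characteristic $\ell\ne p$, and let $A$ be a Noetherian $W(k)$-algebra. Moss [Mo1] proved that the zeta integrals of a primitive co-Whittaker $A[G_n]$-module lie in $S^{-1}A[X^{\pm1}]$ and satisfy a functional equation. He extended this to pairs in [Mo2].

The most general Rankin–Selberg functional equation I know is due to Matringe and Moss [MM]. It covers admissible, finitely generated modules over Noetherian $W(k)$-algebras whose Whittaker coinvariants are free of rank one. Gamma factors in families have also been constructed for Galois representations [HM1], for the Asai representation [DS], and by the Langlands–Shahidi method for co-Whittaker modules over $\mathbb Z[q^{-1/2},\mu_{4p^\infty}]$-algebras [GK].

Less is known about $L$-factors. Kurinczuk and Matringe [KM] study them modulo $\ell$. In characteristic zero, zeta integrals divided by $L$-factors are regular in induced families [CPS] and in families with locally constant monodromy [Di]. An unramified $\mathrm{GL}_2$ family is studied in [Gr]. These works do not determine which rational functions occur as zeta integrals of a general co-Whittaker family. That is the main question answered here.

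### 1.2. Setting

From now on $F$ has any characteristic, with ring of integers $\mathfrak o$ and uniformizer $\varpi$. Put
$$\Lambda=\mathbb Z[q^{\pm1/2},\mu_{p^\infty}]\subset\mathbb C,$$
and fix a nontrivial smooth character $\psi:F\to\Lambda^\times$, with inverse $\bar\psi$. Tensor products are over $\Lambda$, and a subscript $\mathbb C$ means $\otimes\,\mathbb C$. Let $N_n\subset P_n\subset G_n$ be the upper unipotent and mirabolic subgroups. Put $\nu=|\det|$ and $X=q^{-s}$.

Let $K_r=1+\varpi^rM_n(\mathfrak o)$ for $r\geq1$. A smooth $\Lambda[G_n]$-module has *level $r$* if it is generated by its $K_r$-fixed vectors. These modules form a direct factor of the smooth category [Da, Appendix A]. Every smooth module is the union of its level $r$ summands, so we lose nothing by fixing $r$.

Let $\mathfrak Z_n$ be the center of this factor, that is, the center of the Hecke algebra of $(G_n,K_r)$ over $\Lambda$. Then $\mathfrak Z_{n,\mathbb C}$ is the ring of regular functions on the variety $\Omega_n$ of cuspidal supports of level $r$. For $x\in\Omega_n$, let $\pi_x$ be the irreducible generic representation with support $x$, and let $\rho_x$ be its semisimple Langlands parameter.

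Fix $1\le m\le n$ and a geometric Frobenius element $\mathrm{Fr}$. Put $R=\mathfrak Z_n\otimes\mathfrak Z_m$ and
$$\Delta(x,x',X)=\prod_{\sigma\in x,\ \tau\in x'}L(s,\sigma\times\tau)^{-1},\qquad D(x,x',X)=\det\bigl(1-X(\rho_x\otimes\rho_{x'})(\mathrm{Fr})\bigr).$$
We recall in §2 that $\Delta\in R_{\mathbb C}[X]$ and $D\in S\subset R[X^{\pm1}]$.

Let $V$ and $V'$ be **arbitrary** modules of level $r$ for $G_n$ and $G_m$. Write $V_\psi$ for the $(N_n,\psi)$-coinvariants, and put $W_v(g)=[gv]\in V_\psi$. Define $W_{v'}$ likewise using $\bar\psi$. Let $E$ be the $R$-module $V_\psi\otimes V'_{\bar\psi}$.

For $m<n$, $0\le j\le n-m-1$ and $\xi=v\otimes v'$, set
$$Z_j(\xi)=\int_{N_m\backslash G_m}\int_{M_{j,m}(F)}W_v\begin{pmatrix}g&&\\ y&1_j&\\ &&1_{n-m-j}\end{pmatrix}\otimes W_{v'}(g)\,\nu(g)^{s-\frac{n-m}2}\,dy\,dg.$$
For $m=n$, take $j=0$, $\eta=(0,\dots,0,1)$, and $\xi=v\otimes v'\otimes\phi$ with $\phi\in C_c^\infty(F^n,\Lambda)$. Set
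$$Z_0(\xi)=\int_{N_n\backslash G_n}W_v(g)\otimes W_{v'}(g)\,\phi(\eta g)\,\nu(g)^s\,dg.$$
Extend these linearly in $\xi$. The measures on $G_m$ and $N_m$ give open pro-$p$ subgroups volumes in $p^{\mathbb Z}$, and the additive measures are self-dual.

For a $p$-power root of unity $\zeta\neq1$, the element $1-\zeta$ is a unit of $\Lambda$. So the usual support properties of Whittaker functions hold with any coefficients. Each coefficient of $X^l$ above is therefore a finite sum, and $Z_j(\xi)\in E((X))$.

Let $w_n$ be the antidiagonal permutation matrix, $g^\iota={}^tg^{-1}$, and $\widetilde W(g)=W(w_ng^\iota)$. The dual integral $\widetilde Z_j(\xi)\in E((X^{-1}))$ is defined as in [JPSS]. Replace $s$ by $1-s$ and $W_v,W_{v'}$ by $\widetilde W_v,\widetilde W_{v'}$. If $m<n$, also translate $\widetilde W_v$ on the right by $\mathrm{diag}(1_m,w_{n-m})$ and replace $j$ by $n-m-1-j$. If $m=n$, replace $\phi$ by $\hat\phi$.

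We regard $S^{-1}E[X^{\pm1}]$ as a submodule of both $E((X))$ and $E((X^{-1}))$.

### 1.3. Results

**Theorem A.**

1. *Let $Q\in R[X^{\pm1}]$. Then $QZ_j(\xi)\in E[X^{\pm1}]$ for all $V,V',\xi,j$ if and only if $\Delta$ divides $Q$ in $R_{\mathbb C}[X^{\pm1}]$. In particular $D$ is a common denominator. Its degree $nm$ is the least possible for an element of $S$.*
2. *We have $D(qX)\widetilde Z_j(\xi)\in E[X^{\pm1}]$. There is a unique $\gamma\in S^{-1}R[X^{\pm1}]$ such that*
$$\widetilde Z_j(\xi)=\gamma\,Z_j(\xi)\qquad\text{for all }V,V',\xi,j,$$
*and it is a unit.*

Let $A$ be any commutative $\Lambda$-algebra. Call a smooth $A[G_n]$-module $V$ of *Whittaker type* if $V_\psi\cong A$. Call it *co-Whittaker* if, in addition, every nonzero quotient has nonzero coinvariants. We do not assume admissibility, and these classes contain those of [Mo1, Mo2, MM].

For $r$ large, the complement of the level $r$ summand of such a $V$ has zero coinvariants and can be discarded. The action on coinvariants of a pair $V,V'$ of Whittaker type gives a homomorphism $h:R\to A$. Multiplication $E\to A$ gives the usual $A$-valued zeta integrals. Theorem A yields their functional equation, with $\gamma(V,V')=h(\gamma)$. This removes the Noetherian, admissibility and finite generation hypotheses from the functional equation of [MM]. Let $\mathcal L(V,V')\subset A((X))$ be the $A[X^{\pm1}]$-span of these zeta integrals.

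Let $\Gamma=\Gamma_n$ and $\Gamma'=\Gamma'_m$ be the level $r$ summands of the compactly induced modules $\mathrm{ind}_{N_n}^{G_n}\psi$ and $\mathrm{ind}_{N_m}^{G_m}\bar\psi$. These are the universal co-Whittaker modules, and for them $E\cong R$ (Proposition 3.2). Let $\mathcal L\subset R((X))$ be the $R[X^{\pm1}]$-span of their zeta integrals.

Call $(x,x',X)$ a *wheel* if there are $\sigma\in x$ and $\tau\in x'$ such that
$$\sigma\nu^s\cong\tau^\vee,\qquad\text{and}\qquad\sigma\nu\in x\ \text{ or }\ \tau\nu\in x'.$$
The name comes from the similar conditions in the shuffle algebras of Feigin and Odesskii [FO].

**Theorem B.** *For $f\in R((X))$ the following are equivalent.*

- *(a) $f\in\mathcal L$.*
- *(b) $f(x,x')\in L(s,\pi_x\times\pi_{x'})\,\mathbb C[X^{\pm1}]$ for every $(x,x')\in\Omega_n\times\Omega_m$.*
- *(c) $\Delta f$ lies in $R_{\mathbb C}[X^{\pm1}]$ and vanishes at every wheel.*

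*For co-Whittaker $V,V'$ over any commutative $\Lambda$-algebra $A$, the module $\mathcal L(V,V')$ is the $A$-span of $h(\mathcal L)$.*

**Theorem C.** *Let $m=1$ and $n\ge2$. Then $\mathcal L=R[X^{\pm1}]+\gamma^{-1}R[X^{\pm1}]$. Hence, for co-Whittaker $V,V'$ over any commutative $\Lambda$-algebra $A$,*
$$\mathcal L(V,V')=A[X^{\pm1}]+\gamma(V,V')^{-1}A[X^{\pm1}].$$

For $V'$ trivial these are the integrals of [Mo1], up to rescaling $X$. So Theorem C replaces Moss's inclusion $\mathcal L(V,1)\subset S^{-1}A[X^{\pm1}]$ by an exact formula.

To my knowledge Theorems B and C are new in this generality even over $\mathbb C$. They hold at all primes $\ell\ne p$, including non-banal ones. In Theorem A, the new points are the arbitrary modules and the exact denominators. Integral gamma factors themselves were already known from the works above.

## 2. Preliminaries

The ring $\Lambda$ is $\mathbb Z[1/p,\mu_{p^\infty}]$ or $\mathbb Z[1/p,\mu_{4p^\infty}]$, an increasing union of Dedekind domains. So torsion-free $\Lambda$-modules are flat. The functor $V\mapsto V_\psi$ is exact. Hence $E\subset E_{\mathbb C}$ whenever $V$ and $V'$ are torsion-free.

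### 2.1. Results used

**(F1)** [BD] The complex Hecke algebra of $(G_n,K_r)$ is finite over $\mathfrak Z_{n,\mathbb C}$. Normalized parabolic induction and Jacquet functors preserve the level. They are compatible with the centers through addition of cuspidal supports.

**(F2)** [BH, §§2 and 4] The representation $\Gamma_{\mathbb C}$ is finitely generated, and $\mathrm{End}(\Gamma_{\mathbb C})=\mathfrak Z_{n,\mathbb C}$. Over $\mathbb C$, the Jacquet module of $\mathrm{ind}_{N_n}^{G_n}\psi$ for $G_k\times G_{n-k}$ is $\mathrm{ind}_{N_k}^{G_k}\psi\boxtimes\mathrm{ind}_{N_{n-k}}^{G_{n-k}}\psi$.

**(F3)** [JPSS, §§2.7, 3.1, 8, 9] For $(\pi_x,\pi_{x'})$ and each $j$, the integrals $Z_j$ span $L(s,\pi_x\times\pi_{x'})\mathbb C[X^{\pm1}]$. They satisfy $\widetilde Z_j=\gamma(x,x')Z_j$, where
$$\gamma(x,x')=\omega_{x'}(-1)^{n-1}\prod_{\sigma\in x,\ \tau\in x'}\gamma(s,\sigma\times\tau,\psi)\tag{1}$$
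and $\omega_{x'}$ is the central character. The polynomial $L(s,\pi_x\times\pi_{x'})^{-1}$ divides $\Delta(x,x')$. The $L$-factor is the product of the $L$-factors of the pairs of segments of $\pi_x$ and $\pi_{x'}$. For cuspidal $\sigma,\tau$ we have $L(s,\mathrm{St}(\sigma,\sigma\nu)\times\tau)=L(s,\sigma\nu\times\tau)$.

**(F4)** For $w$ in the Weil group, the coefficients of $x\mapsto\det(1-X\rho_x(w))$ lie in $\mathfrak Z_n$. Integrality at each $\ell\ne p$ is [HM2] for $p$-adic $F$ and [FS, §IX.7] in general. Rationality over $\mathbb Q(\sqrt q)$ follows from the Galois equivariance of the local Langlands correspondence [Hen]. See also [DHKM]. Taking $w=\mathrm{Fr}^{\pm1}$ gives $D\in S$.

**(F5)** [BZ1, §5], [BZ2, §3] We use the unnormalized Bernstein–Zelevinsky functors $\Phi^\pm,\Psi^\pm$. They are exact, and a smooth $P_k$-module $Y$ has a functorial filtration with quotients $(\Phi^+)^i\Psi^+\Psi^-(\Phi^-)^iY$ for $0\le i<k$. The functions $W_v|_{P_n}$ include all of $\mathrm{ind}_{N_n}^{P_n}(\psi\otimes V_\psi)$. For a $\Lambda$-module $B$, restriction of functions identifies $\Phi^-\mathrm{Ind}_{N_k}^{P_k}(\psi\otimes B)$ with $\mathrm{Ind}_{N_{k-1}}^{P_{k-1}}(\psi\otimes B)$. The proofs use only Fourier analysis on $F^k$ and hold over $\Lambda$; compare [EH, §3.1] and [Mo1, §2].

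**Lemma 2.1.** *If $f\in R_{\mathbb C}((X))$ is a Laurent polynomial at every point $(x,x')$, then $f\in R_{\mathbb C}[X^{\pm1}]$.*

*Proof.* For each $l$, the set where all coefficients of degree $\ge l$ vanish is closed. These sets cover $\Omega_n\times\Omega_m$. An irreducible complex variety is not a countable union of proper closed subsets, and there are finitely many components. ∎

By the local Langlands correspondence, $\Delta(x,x')$ is the determinant defining $D(x,x')$ restricted to the inertia invariants. By Lemma 2.1, $\Delta$ divides $D$ in $R_{\mathbb C}[X^{\pm1}]$.

### 2.2. Two divisors

Put $\Delta^*=\Delta(qX)$. Fix a connected component $\mathcal X$ of $\Omega_n\times\Omega_m\times\mathbb C^\times$. Write $x=\sum\sigma_i$ and $x'=\sum\tau_j$.

The twists $\sigma\nu^c$ of a cuspidal $\sigma$ are parametrized by $q^{-tc}\in\mathbb C^\times$, where $t$ is the number of unramified self-twists of $\sigma$. Ordering the $\sigma_i$ and $\tau_j$ therefore gives a torus $\widetilde{\mathcal X}$ with coordinates $\alpha_i,\beta_j,X$. The variety $\mathcal X$ is its quotient by a product of symmetric groups. It is smooth, and $\widetilde{\mathcal X}\to\mathcal X$ is finite and faithfully flat.

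Form a bipartite graph with an edge $e=(i,j)$ whenever $\tau_j^\vee$ is an unramified twist of $\sigma_i$. Let $t_e$ be their common value of $t$. For suitable base points,
$$L(s,\sigma_i\times\tau_j)^{-1}=1-u_e,\qquad u_e=\alpha_i\beta_jX^{t_e},$$
and $u_e=1$ exactly when $\sigma_i\nu^s\cong\tau_j^\vee$. The $L$-factor of a non-edge is $1$. The epsilon factors are monomials in the twisting parameters, so (1) gives
$$\Delta=\prod_e(1-u_e),\qquad\Delta^*=\prod_e(1-q^{t_e}u_e),\qquad\gamma=\varepsilon\,\Delta/\Delta^*,\quad\varepsilon\in R_{\mathbb C}[X^{\pm1}]^\times.\tag{2}$$

Let $Y_d\subset\mathcal X$ be the closed set where $u_e=1$ for some $d$ pairwise disjoint edges. Define $Y_d^*$ likewise using $u_e=q^{-t_e}$.

**Lemma 2.2.** *The set $Y_d\cap Y^*_{d'}$ has codimension at least $d+d'$. The ideals $(\Delta)$ and $(\Delta,\Delta^*)$ are radical.*

*Proof.* We may work on $\widetilde{\mathcal X}$. The characters $u_e$ of the edges of a forest are independent, as one sees by removing leaves.

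Suppose that at some point $u_e=1$ on a matching $\mu$ and $u_e=q^{-t_e}$ on a matching $\mu'$. Then $\mu\cap\mu'=\emptyset$. A cycle in $\mu\cup\mu'$ would alternate between them. The product of $u_e$ over its $\mu$-edges would equal the product over its $\mu'$-edges, giving $1=q^{-k}$ with $k>0$. So $\mu\cup\mu'$ is a forest, which proves the first claim.

The factors $1-u_e$ are distinct irreducibles, so $(\Delta)$ is radical. By the first claim, $(\Delta,\Delta^*)$ defines a complete intersection, so it suffices to show that it is generically reduced. Its components are
$$C_{e,e'}=\{u_e=1,\ u_{e'}=q^{-t_{e'}}\},\qquad e\ne e'.$$
Any three edges of a bipartite graph form a forest. So no other factor of $\Delta$ or $\Delta^*$ vanishes identically on $C_{e,e'}$. Since $du_e$ and $du_{e'}$ are independent, the claim follows. ∎

## 3. The universal co-Whittaker module

Over $W(k)$, the projectivity of $\Gamma$ and the description of its endomorphisms are due to Helm [He]. See [DHKM, GK] for integral Gelfand–Graev modules in general. We need a precise form, and prove it by Rodier's approximation method [Ro].

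In this section $G=G_n$ and $N=N_n$. Put $\Pi_n=C_c^\infty(K_r\backslash G,\Lambda)$. Every module of level $r$ is a quotient of a direct sum of copies of $\Pi_n$.

**Lemma 3.1.** *Let $B$ be a $\Lambda$-module and $f\in C_c^\infty(G,B)$. Put $T_gf(g')=\int_Nf(gug')\bar\psi(u)\,du$. If $T_gf=0$ for all $g\in G$, then $f=0$.*

*Proof.* Let $U_k\cong F^{k-1}$ be the $k$-th column subgroup of $N$, and let $N^k=U_{k+1}\cdots U_n$. Let $(H_k)$ be the statement that $\int_{N^k}f(gug')\bar\psi(u)\,du=0$ for all $g,g'$. The hypothesis is $(H_1)$ and the conclusion is $(H_n)$.

Assume $(H_{k-1})$, and consider the function $b\mapsto\int_{N^k}f(gbug')\bar\psi(u)\,du$ on $U_k$. Conjugation by $G_{k-1}$ preserves $(N^k,\psi)$ and is transitive on the nontrivial characters of $U_k$. So the Fourier transform of this function vanishes away from $0$. Being locally constant, it vanishes everywhere. Fourier inversion gives $(H_k)$. ∎

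**Proposition 3.2.** *There are an open pro-$p$ subgroup $J\subset G$ and a smooth character $\theta$ of $J$, with idempotent $e_\theta$, with the following properties.*

1. *For $V$ of level $r$, the map $e_\theta V\to V_\psi$ is bijective.*
2. *$\Gamma$ is isomorphic to the level $r$ summand of $\mathrm{ind}_J^G\theta$. If $v_0\in e_\theta\Gamma$ is the resulting generator, then $\alpha\mapsto[\alpha(v_0)]$ identifies $\mathrm{Hom}_G(\Gamma,V)$ with $V_\psi$ for $V$ of level $r$.*
3. *$\Gamma_\psi$ is free over $\mathfrak Z_n$ with basis $[v_0]$.*

*Proof.* (1) Let $\varpi^c\mathfrak o$ be the largest fractional ideal on which $\psi$ is trivial. Take $a\ge1$ with $2a\ge c$. Let $d$ be diagonal with $d_i/d_{i+1}=\varpi^{c-2a}$. Put
$$J=dK_ad^{-1},\qquad\theta(g)=\psi\Bigl(\sum_i g_{i,i+1}\Bigr).$$

We claim that $e_\theta ue_\theta=0$ for $u\in N\smallsetminus J$. Conjugate by $d^{-1}$. Put $\mathfrak k=\varpi^aM_n(\mathfrak o)$, and let $f$ be the lower shift matrix, so that $f\mathbf e_i=\mathbf e_{i+1}$ on the standard basis. The character becomes $1+Y\mapsto\psi(\varpi^{c-2a}\mathrm{tr}\,fY)$, and $\mathfrak k$ is self-dual for this trace pairing.

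If $u\in N$ intertwines this character, then $f-ufu^{-1}\in\mathfrak k+u\mathfrak ku^{-1}$. Thus $u(f+Y_1)u^{-1}=f+Y_2$ with $Y_1,Y_2\in\mathfrak k$. Since $u\mathbf e_1=\mathbf e_1$,
$$u(f+Y_1)^i\mathbf e_1=(f+Y_2)^i\mathbf e_1\qquad(0\le i<n).$$
For $Y\in\mathfrak k$, the matrix with columns $(f+Y)^i\mathbf e_1$ lies in $K_a$. So $u\in K_a$, which proves the claim.

Suppose $v\in e_\theta V$ maps to $0$ in $V_\psi$. Then its $\psi$-average $e_{N',\psi}v$ over some compact open subgroup $N'\supset N\cap J$ of $N$ is zero. The claim gives
$$0=e_\theta e_{N',\psi}e_\theta v=[N':N\cap J]^{-1}v.$$
So $e_\theta V\to V_\psi$ is always injective. Both sides are exact in $V$, hence so is the cokernel $C(V)$.

The lower triangular part of $J$ lies in $K_a$, and $\theta$ is trivial on it. By the Iwahori factorization, $[e_\theta v]=[v]$ for $v\in V^{K_a}$. By (F2), $(\Pi_{n,\mathbb C})_\psi\cong(\mathrm{ind}_N^G\bar\psi)_{\mathbb C}^{K_r}$ is finitely generated over $\mathrm{End}_G(\Pi_{n,\mathbb C})$. Choose $a$ so that generators lift to $K_a$-fixed vectors. Then $C(\Pi_{n,\mathbb C})=0$. Exactness gives $C(\Pi_n)=0$, and then $C(V)=0$ for all $V$ of level $r$.

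(2) Apply (1), for $\bar\psi$ and with $a$ enlarged if necessary, to left translation on the level $r$ summand of $C_c^\infty(G,\Lambda)$. This summand is the two-sided ideal generated by $1_{K_r}$, so it is the same for both translations. The two sides of (1) are then the level $r$ summands of $\mathrm{ind}_J^G\theta$ and $\mathrm{ind}_N^G\psi$. The rest is Frobenius reciprocity and (1).

(3) By (2) we must show $\mathrm{End}(\Gamma)=\mathfrak Z_n$. By (F2), an endomorphism is an element $z\in\mathfrak Z_{n,\mathbb C}$ preserving $\Gamma$. Then $T_g(z1_{K_r})=zT_g(1_{K_r})$ is $\Lambda$-valued for all $g$. Lemma 3.1 with $B=\mathbb C/\Lambda$ shows that $z1_{K_r}$ is $\Lambda$-valued. So $z\in\mathfrak Z_n$. ∎

We identify $\Gamma_\psi$ with $\mathfrak Z_n$ using $v_0$, and $\Gamma'_{\bar\psi}$ with $\mathfrak Z_m$ using the analogous vector $v_0'$. We record three consequences.

**(G1)** Evaluation at $1$ induces a linear form $\Gamma_\psi\to\Lambda$ that takes $W_v$ to the function $v$ itself. So $v\mapsto W_v$ is injective on $\Gamma\otimes B$ for every $\Lambda$-module $B$.

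**(G2)** Specializing the functions $W_v$, $v\in\Gamma_{\mathbb C}$, at $x\in\Omega_n$ gives exactly the Whittaker model of $\pi_x$. Indeed, the resulting space of Whittaker functions has one-dimensional coinvariants. A nonzero subrepresentation has nonzero coinvariants, so the quotient by it has none. That quotient is also a quotient of $\Gamma_{\mathbb C}$, so it vanishes by Proposition 3.2(2). The space is therefore irreducible, generic, and of support $x$.

**(G3)** Let $G^l=\{g:\mathrm{val}\det g=l\}$. These sets grade the Hecke algebra, and hence its center: $\mathfrak Z_n=\bigoplus_l\mathfrak Z_n^l$, where $z\in\mathfrak Z_n^l$ means $z(x\nu^s)=X^lz(x)$. The specialization of $W_{v_0}$ at $x$ is the unique $(J,\theta)$-equivariant Whittaker function of $\pi_x$ with value $1$ at $1$. This description is compatible with unramified twisting, so $W_{v_0}(G^l)\subset\mathfrak Z_n^l$.

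## 4. Proof of Theorem A

The next lemma adapts standard arguments from [JPSS, §2]. Let $V^\iota$ be $V$ with $g$ acting by $g^\iota$. The map $v\mapsto[w_nv]$ identifies $(V^\iota)_{\bar\psi}$ with $V_\psi$, and the Whittaker functions of $V^\iota$ are then the $\widetilde W_v$.

**Lemma 4.1.** *The image of $Z_j$ is independent of $j$ and contains $E$. The same holds for $\widetilde Z_j$.*

*Proof.* Let $j\geq1$ and let $y_j$ be the last row of $y$. For $b\in F^m$, let $u(b)$ be the unipotent matrix with $b$ in the first $m$ rows of column $m+j+1$. Replacing $v$ by $u(b)v$ multiplies the integrand by $\psi(y_jb)$.

Since $v$ is smooth, the integrand vanishes for $y_j$ outside a fixed compact set. So the integral over $y_j$ is a finite combination of right translates, and $\mathrm{im}\,Z_j\subset\mathrm{im}\,Z_{j-1}$. Conversely, averaging $u(b)v$ over a large lattice restricts $y_j$ to a small lattice. This turns $Z_j$ into a unit multiple of $Z_{j-1}$.

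Now take $a\in V_\psi$ and $v'\in V'$. Let $K'\subset G_m$ be a small congruence subgroup fixing $v'$. We choose $v$ by (F5).

- If $m<n$, let $W_v|_{G_m}$ be supported on $N_mK'$ and equal to $a$ on $K'$.
- If $m=n$, let $W_v|_{P_n}$ be supported on $N_n(P_n\cap K')$ and equal to $a$ on $P_n\cap K'$. Take $\phi=1_{\eta K''}$, where $K''\subset K'$ is a congruence subgroup fixing $v$.

In both cases $Z_0(\xi)$ is a power of $p$ times $a\otimes[v']$. For $\widetilde Z_j$, apply all this to $V^\iota$ and $V'^\iota$. ∎

We first prove, for certain complex representations, that
$$\Delta Z_j(\xi)\in E[X^{\pm1}],\qquad\Delta^*\widetilde Z_j(\xi)=\varepsilon\,\Delta Z_j(\xi).\tag{3}$$

*Step 1: $(V,V')=(\Gamma_{\mathbb C},\Gamma'_{\mathbb C})$.* By (G2), (F3) and (2), the statement (3) holds at every point $(x,x')$. Lemma 2.1 and the reducedness of $R_{\mathbb C}$ give (3).

*Step 2: $(V,V')=(\Pi_{n,\mathbb C},\Pi_{m,\mathbb C})$.* Let $V_0\subset V$ be the sum of the images of all maps $\Gamma_{\mathbb C}\to V$. By Proposition 3.2, $(V/V_0)_\psi=0$. By (F1), $(V/V_0)^{K_r}$ is a finite $\mathfrak Z_{n,\mathbb C}$-module. If $x$ lies in its support, then $V/V_0$ has an irreducible quotient with cuspidal support $x$, and this quotient is not generic.

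On a dense open subset of $\Omega_n$, the only irreducible representation with support $x$ is $\pi_x$ [BZ2, Theorem 4.2]. Hence $zV\subset V_0$ for some non-zero-divisor $z\in\mathfrak Z_{n,\mathbb C}$.

By (G1), $z$ acts injectively on $\Gamma_{\mathbb C}$. By Lemma 3.1, $V$ embeds in a product of copies of $\Gamma_{\mathbb C}$. So $z$ is injective on $V$, and by exactness on $V_\psi$.

Choose $z'$ for $V'$ in the same way. By Step 1 and functoriality, (3) holds for $(z\otimes z')\xi$. The zeta integrals are $R_{\mathbb C}$-linear, and $z\otimes z'$ is injective on $V_\psi\otimes_{\mathbb C}V'_{\bar\psi}$. So (3) holds for $\xi$.

*Step 3: integrality.* For $(\Gamma,\Gamma')$ and for $(\Pi_n,\Pi_m)$ we have $E\subset E_{\mathbb C}$. Let $Q\in R[X^{\pm1}]$ be divisible by $\Delta$. For both pairs, (3) shows that $QZ_j(\xi)$ and $Q(qX)\widetilde Z_j(\xi)$ lie in $E[X^{\pm1}]$. This applies to $Q=D$.

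For $(\Gamma,\Gamma')$, Lemma 4.1 gives $\xi_0,\xi_1$ with $Z_0(\xi_0)=1$ and $\widetilde Z_0(\xi_1)=1$. By (3),
$$\gamma=\widetilde Z_0(\xi_0),\qquad\gamma^{-1}=Z_0(\xi_1).\tag{4}$$
So $\gamma$ is a unit of $S^{-1}R[X^{\pm1}]$, and no other element can satisfy the functional equation. For $(\Pi_n,\Pi_m)$, the functional equation follows from (3) after multiplication by $D(X)D(qX)$.

Any $V$ and $V'$ are quotients of direct sums of copies of $\Pi_n$ and $\Pi_m$. By functoriality, the functional equation and the statements about denominators hold for them.

*Step 4: optimality.* If $Q$ is a common denominator, then $Q\gamma^{-1}$ is a Laurent polynomial by (4). So $\Delta$ divides $Q\Delta^*$, and hence divides $Q$ by Lemma 2.2. When $x$ and $x'$ consist of unramified characters, $\Delta(x,x')$ has degree $nm$. ∎

## 5. Reduction of Theorem B to complex coefficients

The next argument is the one used in [MM] for Kirillov models and in [HM2] for descent.

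**Lemma 5.1.** *Let $n\ge2$, let $V$ have level $r$, and let $U\subset V_\psi$ be a $\Lambda$-submodule. Suppose that at every level $r'\ge r$, and for every $\xi\in V\otimes\Gamma'_{n-1}$, the series $Z_0(\xi)$ has coefficients in $U\otimes\mathfrak Z_{n-1}$ if and only if $\widetilde Z_0(\xi)$ does. Then $V^U=\{v:W_v(P_n)\subset U\}$ is $G_n$-stable.*

*Proof.* A vector $v$ lies in $V^U$ if and only if every $Z_0(v\otimes v')$ has coefficients in $U\otimes\mathfrak Z_{n-1}$. For the nontrivial direction, apply the linear form of (G1) and take $v'$ supported on a small set $N_{n-1}gK'$. This recovers $W_v(g)$ up to a unit.

The same argument applies to $\widetilde W_v$. So the hypothesis gives $V^U=\{v:\widetilde W_v(P_n)\subset U\}$. Thus $V^U$ is stable under $P_n$ and its transpose, and these generate $G_n$. ∎

For $U=0$ the hypothesis holds by Theorem A. So $W_v|_{P_n}=0$ implies $W_v=0$. This is also clear for $n=1$.

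Define a $G_m$-module
$$\mathcal K=(\Phi^-)^{n-m-1}\Gamma\quad(m<n),\qquad\mathcal K=\Gamma\otimes C_c^\infty(F^n,\Lambda)\quad(m=n).$$
Put $M=(\mathcal K\otimes\Gamma'\otimes\Lambda[X^{\pm1}])_{G_m}$, where $G_m$ acts on the last factor by $\nu^{s-(n-m)/2}$. By Lemma 4.1, $Z_0$ induces an $R[X^{\pm1}]$-linear surjection $M\to\mathcal L$.

**Proposition 5.2.** *For every $\Lambda$-module $B$, the map $Z_0:M\otimes B\to(R\otimes B)((X))$ is injective.*

*Proof.* An element $k\in\mathcal K\otimes B$ defines a function $\kappa_k:G_m\to\mathfrak Z_n\otimes B$. It is $W_v|_{G_m}$ if $m<n$, and is obtained by linearity from $g\mapsto W_v(g)\phi(\eta g)$ if $m=n$. We first show that $k\mapsto\kappa_k$ is injective.

By (G1) and Lemma 5.1, $v\mapsto W_v|_{P_n}$ is injective on $\Gamma\otimes B$. For $m<n$, apply the exact functor $(\Phi^-)^{n-m-1}$ and use (F5).

For $m=n$, view $k$ as a locally constant function $F^n\to\Gamma\otimes B$. If $\kappa_k=0$, then for each $g$ the Whittaker function of $g\cdot k(\eta g)$ vanishes on $P_n$. So $k$ vanishes on $F^n\smallsetminus\{0\}$, hence everywhere.

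Let $\mathcal H$ be the Hecke algebra of $G_m$. By Proposition 3.2, $\Gamma'\cong\mathcal He'$, where $v_0'$ corresponds to the idempotent $e'$. This idempotent is the product of the level $r$ projector and an idempotent on a compact subgroup. Both are invariant under unramified twisting, so $e'$ is supported on $G_m^0$. Put $e(g)=e'(g^{-1})$. For every smooth module $Y$,
$$eY\xrightarrow{\ \sim\ }(Y\otimes\Gamma')_{G_m},\qquad y\mapsto y\otimes v_0'.\tag{5}$$
In particular $M\otimes B=e(\mathcal K\otimes B)[X^{\pm1}]$. Taking $Y=\mathrm{ind}_{N_m}^{G_m}\psi$ and using Frobenius reciprocity, we see that
$$\beta:e\cdot\mathrm{ind}_{N_m}^{G_m}\psi\to\mathfrak Z_m,\qquad\beta(\kappa)=\int_{N_m\backslash G_m}\kappa(g)W_{v_0'}(g)\,dg$$
is an isomorphism. It remains one after tensoring with $\mathfrak Z_n\otimes B$.

Take $\sum_tX^tk_t$ with $k_t\in e(\mathcal K\otimes B)$, and put $\kappa_{t,l}=1_{G_m^l}\,\kappa_{k_t}$. This function is compactly supported modulo $N_m$. It is fixed by $e$, because $e$ is supported on $G_m^0$. The zeta integral of our element is
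$$\sum_{t,l}X^{t+l}q^{l(n-m)/2}\beta(\kappa_{t,l}).$$
By (G3), $\beta(\kappa_{t,l})\in\mathfrak Z_n\otimes B\otimes\mathfrak Z_m^l$. So the terms have distinct bidegrees. If the sum vanishes, then every $\kappa_{t,l}$ vanishes, and hence every $k_t$ does. ∎

**Corollary 5.3.** *Let $\mathcal L_{\mathbb C}$ be the $\mathbb C$-span of $\mathcal L$ in $R_{\mathbb C}((X))$. Then $M\cong\mathcal L$, $M_{\mathbb C}\cong\mathcal L_{\mathbb C}$, and $\mathcal L_{\mathbb C}\cap R((X))=\mathcal L$.*

*Proof.* For the isomorphisms take $B=\Lambda$ and $B=\mathbb C$. If $\xi\in M_{\mathbb C}$ has $Z_0(\xi)\in R((X))$, then its image in $M\otimes\mathbb C/\Lambda$ is zero by Proposition 5.2. So $\xi$ comes from $M$. ∎

## 6. Proof of Theorem B

Fix a component $\mathcal X$ as in §2.2, with coordinate ring $\mathcal O$. Let $\mathcal M$ be the corresponding summand of $\mathcal L_{\mathbb C}$. We compare two filtrations of $\mathcal M$. The use of derivatives to study poles goes back to [JPSS, CPS]. Playing the two opposite Bernstein–Zelevinsky filtrations against each other is an idea I take from [CS].

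**Proposition 6.1.** *The $\mathcal O$-module $\mathcal M$ has a finite filtration in which each quotient is finitely generated and Cohen–Macaulay, with support of pure codimension $d$ contained in $Y_d$, for some $d\geq0$ depending on the quotient. It has a second such filtration with $Y_d^*$ in place of $Y_d$.*

*Proof.* All coefficients in this proof are complex. Write
$$\Gamma^{(i)}=\nu^{-i/2}\Psi^-(\Phi^-)^{i-1}\Gamma,\qquad\Gamma^{(0)}=\Gamma$$
for the normalized derivatives. We claim that $M_{\mathbb C}$ has an $R_{\mathbb C}[X^{\pm1}]$-stable filtration with quotients
$$Q_k=\bigl(\Gamma^{(n-k)}\otimes\Gamma'^{(m-k)}\otimes\nu^s\bigr)_{G_k},\qquad0\le k\le m,$$
where $\nu^s$ denotes the module $\mathbb C[X^{\pm1}]$. By (5), the functor $(-\otimes\Gamma')_{G_m}$ is exact, so it suffices to filter $\mathcal K$.

Let $m<n$. By (F5), $\mathcal K$ has quotients $(\Phi^+)^{m-k}\Psi^+(\nu^{(n-k)/2}\Gamma^{(n-k)})$. For smooth modules $Y,Y'$ of the appropriate groups, Frobenius reciprocity gives
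$$(\Phi^+Y\otimes Y')_{G_a}=(Y\otimes Y'\otimes\nu^{-1})_{P_a},$$
$$(\Phi^+Y\otimes Y')_{P_a}=(Y\otimes\Phi^-Y'\otimes\nu^{-1})_{P_{a-1}},$$
$$(\Psi^+Y\otimes Y')_{P_a}=(Y\otimes\Psi^-Y')_{G_{a-1}}.$$
Here $\Phi^-Y'$ is formed with $\bar\psi$. These formulas give $Q_k$, because $\frac{n-m}2+(m-k)=\frac{n-k}2+\frac{m-k}2$.

Let $m=n$. Evaluation of $\phi$ at $0$ gives the quotient $Q_n$. Its kernel gives $(\Gamma\otimes\Gamma'\otimes\nu^{s-1})_{P_n}$. Filtering $\Gamma|_{P_n}$ and using the last two formulas gives $Q_0,\dots,Q_{n-1}$. This proves the claim.

The derivative $\Gamma^{(n-k)}$ is obtained from the normalized Jacquet module by taking Whittaker coinvariants along $G_{n-k}$. By (F2) and Proposition 3.2, it is a direct sum of modules $\Gamma_\Theta\otimes\mathbb C[\Theta_1]$. Here $\Theta\subset\Omega_k$ and $\Theta_1\subset\Omega_{n-k}$ are components, and $\Gamma_\Theta$ is the summand of $\Gamma_k$ belonging to $\Theta$. The same holds for $\Gamma'$.

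By Frobenius reciprocity, $(\Gamma_\Theta\otimes\mathrm{ind}_{N_k}^{G_k}\bar\psi\otimes\nu^s)_{G_k}\cong\mathbb C[\Theta][X^{\pm1}]$. On this module the center acting on the second factor acts through $(w,s)\mapsto(w\nu^s)^\vee$. By (F1), the part of $Q_k$ on $\mathcal X$ is therefore a finite direct sum of direct images of structure sheaves under maps
$$\Theta\times\Theta_1\times\Theta_2\times\mathbb C^\times\to\mathcal X,\qquad(w,y_1,y_2,X)\mapsto\bigl(w+y_1,\ (w\nu^s)^\vee+y_2,\ X\bigr).$$
Each map is finite and has smooth irreducible source, so the direct image is Cohen–Macaulay. Let $d$ be the number of cuspidal factors of $w$. The image lies in $Y_d$, and the source has dimension $\dim\mathcal X-d$. With Corollary 5.3 this gives the first filtration.

For the second, note that $\Gamma^\iota$ and $\Gamma'^\iota$ are the universal modules with $\psi$ and $\bar\psi$ exchanged. Since $\pi^\iota\cong\pi^\vee$ for irreducible $\pi$ [BZ1, §7], the involution $\iota$ acts on the centers by $x\mapsto x^\vee$. Apply the first filtration to this pair and transport it by
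$$(x,x',s)\mapsto(x^\vee,x'^\vee,1-s).$$
This map takes $Y_d$ to $Y_d^*$. We obtain a filtration of the required kind on the span of the dual integrals. By Theorem A that span is $\gamma\mathcal M\cong\mathcal M$. ∎

Put $\mathfrak a=\Delta\mathcal M$. By (3), this is an ideal of $\mathcal O$. Since $\mathcal M$ contains $1$ and $\gamma^{-1}$, it contains $\Delta$ and $\Delta^*$.

**Proposition 6.2.** *The ideal $\mathfrak a$ consists of the functions that vanish at all wheels in $\mathcal X$.*

*Proof.* Let $\mathfrak p$ be an associated prime of $\mathcal O/\mathfrak a$, of height $c$. Since $\Delta,\Delta^*\in\mathfrak p$, Lemma 2.2 gives $c\ge2$. The regular ring $\mathcal O_{\mathfrak p}$ has depth $c$, and $(\mathcal O/\mathfrak a)_{\mathfrak p}$ has depth $0$. So $\mathcal M_{\mathfrak p}\cong\mathfrak a_{\mathfrak p}$ has depth $1$.

Each filtration of Proposition 6.1 therefore has a quotient that is nonzero and of depth at most $1$ at $\mathfrak p$. A Cohen–Macaulay module of pure codimension $d$ has depth $c-d$ at $\mathfrak p$ if it is nonzero there. So $\mathfrak p$ lies in $Y_d\cap Y_{d'}^*$ for some $d,d'\ge c-1$. By Lemma 2.2,
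$$c\ge d+d'\ge2c-2.$$
Hence $c=2$, and $\mathfrak p$ is a minimal prime of the radical ideal $(\Delta,\Delta^*)\subset\mathfrak a$. It follows that $\mathfrak a_{\mathfrak p}=\mathfrak p\mathcal O_{\mathfrak p}$. As this holds for every associated prime, $\mathfrak a$ is radical. Its zero set in $\widetilde{\mathcal X}$ is a union of some of the $C_{e,e'}$.

By (G2) and (F3), the specialization of $\mathfrak a$ at $(x,x')$ is generated by the polynomial
$$P_{x,x'}(X)=\Delta(x,x',X)\,L(s,\pi_x\times\pi_{x'}).$$
So the zero set of $\mathfrak a$ is $\{P_{x,x'}(X)=0\}$. We test this at a general point of $C_{e,e'}$, where $e=(i,j)$ and $e'=(i',j')$, using (F3).

- If $i\ne i'$ and $j\ne j'$, then no two of the $\sigma$'s, and no two of the $\tau$'s, differ by $\nu$. So $P_{x,x'}=1$.
- If $j=j'$, then $\sigma_{i'}\cong\sigma_i\nu$, and this is the only such pair. So $P_{x,x'}=\prod_kL(s,\sigma_i\times\tau_k)^{-1}$, which vanishes because $u_e=1$.
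- If $i=i'$, then $\tau_{j'}\cong\tau_j\nu$, and $P_{x,x'}$ vanishes for the same reason.

The components in the last two cases make up exactly the set of wheels. ∎

*Proof of Theorem B.* The implication (a)⇒(b) follows from (G2) and (F3).

Assume (b). Then $\Delta f(x,x')\in P_{x,x'}\mathbb C[X^{\pm1}]$ at every point. By Lemma 2.1, $\Delta f\in R_{\mathbb C}[X^{\pm1}]$. It vanishes wherever $P_{x,x'}(X)$ does, which gives (c).

If (c) holds, then $f\in\mathcal L_{\mathbb C}$ by Proposition 6.2. So $f\in\mathcal L$ by Corollary 5.3.

Finally let $V$ be co-Whittaker over $A$. By Proposition 3.2 there is $\alpha:\Gamma\to V$ with $[\alpha(v_0)]=1\in A$. The cokernel of $\Gamma\otimes A\to V$ has zero coinvariants, so it vanishes. Also $W_{\alpha(v)}=h\circ W_v$. The same holds for $V'$, so $\mathcal L(V,V')$ is the $A$-span of $h(\mathcal L)$. ∎

## 7. Proof of Theorem C

Put $T=F^\times/(1+\varpi^r\mathfrak o)$. Then $\mathfrak Z_1=\Lambda[T]$, where $[t]$ is the function $\mu\mapsto\mu(t)$. Part (2) of the next lemma is, up to duality and twisting, a theorem of Moss and Trias [MT]. We include a proof by their method.

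**Lemma 7.1.** *Let $n\ge2$.*

1. *For $z\in\mathfrak Z_n$, the function $(y,\mu)\mapsto z(y+\mu)$ lies in $\mathfrak Z_{n-1}\otimes\mathfrak Z_1$. For each $k\geq1$, the map $(x,\chi,X)\mapsto(x\chi\nu^s,\chi,X)$ induces an automorphism of $(\mathfrak Z_k\otimes\mathfrak Z_1)[X^{\pm1}]$.*
2. *The map $\mathfrak Z_n\to\mathfrak Z_{n-1}$, $z\mapsto z(\,\cdot+\mathbf 1)$, is surjective.*

*Proof.* (1) The element $z$ acts on the module parabolically induced from $\Gamma_{n-1}\otimes\Gamma_1$. By (F1), it acts through the function $z(y+\mu)$ on the inducing module. Evaluating at the identity shows that this function preserves $\Gamma_{n-1}\otimes\Gamma_1$. So it preserves the coinvariants $\mathfrak Z_{n-1}\otimes\mathfrak Z_1$, and hence lies in that ring.

The same reasoning applies to $\Gamma_k\otimes\Lambda[T]$ twisted by $g\mapsto[\det g]^{\pm1}$. It shows that twisting by $\chi^{\pm1}$ preserves $\mathfrak Z_k\otimes\mathfrak Z_1$. Twisting by $\nu^{\pm s}$ is handled by the grading in (G3).

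(2) Put $k=n-1$ and let $U\subset\mathfrak Z_k$ be the image. If $k=1$, the action of the scalar matrix $t$ maps to $[t]$, so $U=\mathfrak Z_1$.

Let $k\ge2$. Take $\mathfrak Z_{k-1}$ of any level $r'\geq r$, and put $R'=U\otimes\mathfrak Z_{k-1}$. We have
$$D(y,x')=\frac{D(y+\mathbf 1,x')}{D(x',\mathbf 1)},\qquad\gamma(y,x')=\omega_{x'}(-1)\frac{\gamma(y+\mathbf 1,x')}{\gamma(x',\mathbf 1)}.$$
By (F4) and Theorem A, $D(y,x')$ lies in the set $S$ of the ring $R'$, and $\gamma(y,x')$ is a unit of $S^{-1}R'[X^{\pm1}]$.

Let $\xi\in\Gamma_k\otimes\Gamma'_{k-1}$. If $Z_0(\xi)$ has coefficients in $R'$, then $DZ_0(\xi)\in R'[X^{\pm1}]$. So $\widetilde Z_0(\xi)\in S^{-1}R'[X^{\pm1}]$ has coefficients in $R'$. The converse is symmetric.

By Lemma 5.1, $\{v\in\Gamma_k:W_v(P_k)\subset U\}$ is a subrepresentation, hence is stable under $\mathfrak Z_k$. By (F5), it contains a vector $v$ with $W_v(1)=1$. So $z=W_{zv}(1)\in U$ for every $z\in\mathfrak Z_k$. ∎

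*Proof of Theorem C.* By Lemma 4.1 and (4), $\mathcal L$ contains $1$ and $\gamma^{-1}$. Let $f\in\mathcal L$. Since $m=1$, any two edges share a vertex. So Lemma 2.2 and Proposition 6.2 give $\mathfrak a=(\Delta,\Delta^*)$ on every component. Thus
$$f=a+b\gamma^{-1}\qquad\text{with }a,b\in R_{\mathbb C}[X^{\pm1}].$$
We must make $a$ and $b$ integral. Put $R_1=\mathfrak Z_{n-1}\otimes\mathfrak Z_1$, with variables $(y,\chi)$, and define
$$b^\flat(y,\chi,X)=b(y+\chi^{-1}\nu^{-s},\chi,X).$$
This is the pullback of $b$ along a map whose image is the divisor $\Delta=0$. We claim that $b^\flat\in R_1[X^{\pm1}]$.

Pull back along $(y,\chi,\mu)\mapsto(y+\mu\chi^{-1},\chi)$. By Lemma 7.1 this sends $R$ into $R_1[T]$, where $T$ corresponds to the variable $\mu$. By (1), $\gamma$ pulls back to $\gamma_1\cdot\gamma(s,\mu,\psi)$, where $\gamma_1=\chi(-1)\gamma(y,\chi)$. By Theorem A, $\gamma_1\in R_1((X))$. Therefore
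$$\gamma_1a+b\,\gamma(s,\mu,\psi)^{-1}=\gamma_1f\in R_1[T]((X)).\tag{6}$$

Choose $\phi$ with $\hat\phi=1_{1+\varpi^r\mathfrak o}$. Tate's functional equation gives
$$\gamma(s,\mu,\psi)^{-1}=\sum_{t\in T}\phi(t)\,[t]\,X^{\mathrm{val}\,t}.$$
For $\mathrm{val}\,t$ large, $\phi(t)=\phi(0)=\mathrm{vol}(\varpi^r\mathfrak o)$, which is a unit of $\Lambda$.

Write the pullback of $b$ as a finite sum $\sum_ub_u[u]$ with $b_u\in R_{1,\mathbb C}[X^{\pm1}]$. Take the coefficient of $[t]$ in (6) for $\mathrm{val}\,t$ large. The term $\gamma_1a$ involves only finitely many elements of $T$, so it contributes nothing. We obtain
$$\phi(0)X^{\mathrm{val}\,t}\sum_ub_uX^{-\mathrm{val}\,u}=\phi(0)X^{\mathrm{val}\,t}\,b^\flat\in R_1((X)).$$
This proves the claim.

By both parts of Lemma 7.1, $\flat$ maps $R[X^{\pm1}]$ onto $R_1[X^{\pm1}]$. Choose $b_1\in R[X^{\pm1}]$ with $b_1^\flat=b^\flat$. Then $b-b_1$ vanishes where $\Delta$ does, so it is divisible by $\Delta$ by Lemma 2.2. By (2), $(b-b_1)\gamma^{-1}\in R_{\mathbb C}[X^{\pm1}]$. Hence
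$$f-b_1\gamma^{-1}\in R_{\mathbb C}[X^{\pm1}]\cap R((X))=R[X^{\pm1}].$$
This proves the formula for $\mathcal L$. The formula for $\mathcal L(V,V')$ follows from Theorem B. ∎

**Remark (sharpness).** For $n\ge2$, the wheels form a nonempty set of codimension two. So $\mathcal L$ is not locally principal, even over $\mathbb C$, and no single $L$-factor generates it. For $m\ge2$, the unramified component has two disjoint edges, so $\mathfrak a\ne(\Delta,\Delta^*)$ there. Theorem C is therefore special to $m=1$.
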